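\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Closed timelike curves and chronology horizons in superfluid $^{3}$He}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent Ordinary quasiparticles of fixed energy around a vortex with
radial outflow in a film of $^{3}$He-A are shown to live in a spacetime
where a globally hyperbolic region is followed by a compact chronology
horizon and by closed timelike curves. All velocities remain finite.
A criterion for this to happen is obtained for flows without symmetry,
and the field of the symmetric vortex is continued uniquely through the
horizon, where it obeys an exact sum rule. It is also proved that closed
timelike curves in laboratory time cannot emerge for Weyl quasiparticles,
whatever their interactions and state.

\vspace{1cm}

The low-energy excitations of many condensed-matter systems propagate
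as relativistic fields in a curved spacetime [1]. In superfluid
$^{3}$He-A they are Weyl fermions, and flows and textures can provide
them with ergoregions and event horizons [2]. One would like to add
time machines to this list. In Hawking's sense [3], these are spacetimes
in which closed timelike curves (CTCs) appear to the future of a regular
initial surface, beyond a compactly generated Cauchy horizon. The
behaviour of fields at that horizon is the subject of the chronology
protection conjecture.

Consider a thin film with the vector $\hat{\ell}$ fixed along its normal
$z$. Let it carry a steady incompressible superflow ${\bf v}=\nabla\Phi$,
where $2m\Phi$ is the phase of the order parameter, $m$ is the atomic mass
and $\hbar=1$. Near a gap node the Bogoliubov--Nambu Hamiltonian is [1]
\begin{equation}
H=-i({\bf v}+c\boldsymbol{\sigma})\cdot\nabla+M\sigma_3 ,
\label{H}
\end{equation}
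where $\boldsymbol{\sigma}=(\sigma_1,\sigma_2)$,
$M=c_{\parallel}(p_z-p_F)$, and $c$ and $c_{\parallel}$ are the speeds of
``light'' across and along $\hat{\ell}$. The associated metric is
\begin{equation}
ds^2=c^2dt^2-|d{\bf x}-{\bf v}\,dt|^2-\frac{c^2}{c_{\parallel}^2}dz^2 .
\label{g}
\end{equation}
Our main example is the flow [4,5]
\begin{equation}
{\bf v}=\frac{A\hat{r}+B\hat{\phi}}{r},\qquad B=\frac{N}{2m},
\label{flow}
\end{equation}
with $N$ quanta of circulation around an orifice of radius $r_0$, through
which liquid is fed into the film. The symmetric vortex has $A=0$, $N=1$.

Gonz\'alez-D\'{\i}az and Sig\"uenza [6] argued that the symmetric vortex
admits CTCs, though only for anti-atoms. Nissinen and Volovik [7] proposed
that interactions could produce unstable Weyl points of ``type III and
IV'', whose metrics can have CTCs. Barcel\'o, Eguia S\'anchez,
Garc\'{\i}a-Moreno and Jannes [8] found that an acoustic metric can have
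only trivial CTCs, with an angle serving as time everywhere, because the
fluid parameters diverge at a chronology horizon. They left the analysis
of Weyl media open. Related obstructions occur in quantum simulators [9].
Optical models either use a spatial coordinate as time [10] or build a
time loop from an amplifier and a delay line [11]. To our knowledge, none
of these gives a regular metric containing a chronology horizon.

In this letter we construct such a metric in $^{3}$He-A. We first show that
it cannot be the metric of laboratory spacetime, by a bound which excludes
the proposals of both [6] and [7]. We then show that it does arise as the
geometry seen by quasiparticles of a fixed energy, to which the obstruction
of [8] does not apply. Lastly we determine what the quasiparticle field does
at the horizon and beyond it.

We begin with the metric (\ref{g}). As Visser observed [4], it is stably
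causal, since $dt\neq0$ on every causal vector. The metric of [6] is of this
form: its angular coefficient $(r_c^2-r^2)/(1-r_c^2/r^2)$, with
$r_c=1/2mc$, equals $-r^2$. The loop constructed there joins a
future-directed arc to a past-directed one, which is read as an antiparticle.
Such loops also exist in Minkowski space, and they are not CTCs.

This argument says nothing about interacting fermions, for which the
self-energy changes the coefficient of $\partial_t$ [7]. Their low-energy
equation has the general form
\begin{equation}
Du\equiv\Sigma^{\mu}\partial_{\mu}u+Ku=0,\qquad
g^{\mu\nu}p_{\mu}p_{\nu}=\det(\Sigma^{\mu}p_{\mu}),
\label{D}
\end{equation}
with $x^0=t$. Here $\Sigma^{\mu}$ and $K$ are smooth $2\times2$ matrices on
an open region $U$ of laboratory spacetime. The four $\Sigma^{\mu}$ are
linearly independent, but we do not assume that they are Hermitian. Types
III and IV are defined by $g^{00}<0$.

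To say precisely what it means for (\ref{D}) to emerge, let $\epsilon$ be the
ratio of the microscopic to the macroscopic scale. For each $\epsilon$ take
any dynamics, possibly driven and including an environment, and any state
$\langle\cdot\rangle_{\epsilon}$, stable or not. Let $a(t,f)$, linear in $f$,
be the Heisenberg operator that creates at time $t$ a fermion with spinor
envelope $f({\bf x})$. Rescalings and carrier phases are absorbed in $a$.
The Hermitian form
$(X,Y)=\langle X^{\dagger}Y+YX^{\dagger}\rangle_{\epsilon}$ is positive
semidefinite in every state, and the canonical anticommutation relations give
\begin{equation}
\big(a(t,f),a(t,f)\big)\leq\int|f|^2d^3x .
\label{car}
\end{equation}
For test spinors $h,f$ (smooth, with compact support in $U$) write
$f_t=f(t,\cdot)$. Up to a factor $i$, the exact retarded Green function is
\[
R_{\epsilon}(h,f)=\iint_{t>s}\big(a(t,h_t),a(s,f_s)\big)\,dt\,ds .
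\]
We say that $D$ emerges if this function inverts it in the limit:
\begin{equation}
\lim_{\epsilon\to0}R_{\epsilon}(h,Du)=\int h^{\dagger}u\,d^4x
\quad\mbox{for all test spinors }h,u.
\label{em}
\end{equation}

{\it (I) If $D$ emerges, then the $\Sigma^{\mu}$ are Hermitian and,
throughout $U$,}
\begin{equation}
\Sigma^0\geq1,\qquad
\Gamma\equiv K+K^{\dagger}-\partial_{\mu}\Sigma^{\mu}\geq0 .
\label{bound}
\end{equation}
{\it Hence $g^{00}\geq1$ and the metric is stably causal. If (\ref{car}) is
dropped, as for composite or anomalously rescaled operators, there are still
no CTCs.}

The bound is a local, non-equilibrium form of the fact that a quasiparticle
residue lies between 0 and 1, and the argument is akin to those used for
passive linear systems [12]. Fix $u$ and $\lambda>0$, and put $f=Du$,
$w=e^{-\lambda t}$ and $X(t)=\int_{-\infty}^{t}a(s,f_s)ds$. The operator $X$
vanishes at early times and is constant at late times. Therefore
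\[
2\,{\rm Re}\,R_{\epsilon}(wf,f)=\int w\,\frac{d}{dt}(X,X)\,dt
=\lambda\int w\,(X,X)\,dt .
\]
Positivity of the form on $X-a(t,u_t)$, together with (\ref{car}), gives
$(X,X)\geq2\,{\rm Re}\,(a(t,u_t),X)-\int|u_t|^2d^3x$. Thus
\[
2\,{\rm Re}\,R_{\epsilon}(wf,f)\geq
2\lambda\,{\rm Re}\,R_{\epsilon}(wu,f)-\lambda\int w|u|^2d^4x ,
\]
and in the limit (\ref{em}),
\begin{equation}
2\,{\rm Re}\int w\,u^{\dagger}Du\,d^4x\geq\lambda\int w|u|^2d^4x .
\label{ineq}
\end{equation}
Replacing $u$ by $e^{ik_{\mu}x^{\mu}}u$ adds
$-2k_{\mu}\,{\rm Im}\int wu^{\dagger}\Sigma^{\mu}u\,d^4x$ to the left side and
leaves the right side unchanged. Since $k$ and $u$ are arbitrary, each
$\Sigma^{\mu}$ is Hermitian. An integration by parts then turns (\ref{ineq})
into
\[
\int w\,u^{\dagger}\left[\lambda(\Sigma^0-1)+\Gamma\right]u\,d^4x\geq0 .
\]
The bracket is therefore non-negative at every point, and the limits
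$\lambda\to\infty$ and $\lambda\to0$ give (\ref{bound}). So
$g^{00}=\det\Sigma^0\geq1$, and $t$ has a timelike gradient.
Without (\ref{car}) we use only $(X,X)\geq0$, and the same steps give
Hermitian $\Sigma^{\mu}$ with $\Sigma^0\geq0$. Then $dt$ is a nonzero causal
covector, so $t$ is strictly monotonic along every timelike curve.
This proves (I).

The setting of [7] is included. There the system is homogeneous and
$G^{-1}(\omega,{\bf p})$ has a linear part $L(\omega,{\bf p})$ at the node.
On the line ${\rm Im}\,\omega=1$ the rescaled function
$G_{\epsilon}=\epsilon G(\epsilon\omega,\epsilon{\bf p})$ has norm at most 1,
by the Lehmann representation. Hence
$G_{\epsilon}L-1=G_{\epsilon}(L-G_{\epsilon}^{-1})\to0$, and (\ref{em})
follows by dominated convergence. No interaction can therefore produce a
point of type III or IV in the retarded Green function.

The bound on $\Sigma^0$ cannot be improved. Take any Hermitian $\Sigma^{\mu}$
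on $\mathbb{R}^4$, bounded with all their derivatives, with $\Sigma^0\geq1$.
Put $K=\frac12\partial_{\mu}\Sigma^{\mu}$ and $Z=(\Sigma^0)^{-1}$. Then
$Z^{1/2}DZ^{1/2}=\partial_t+iH'(t)$ with $H'$ symmetric. Let $b$ be a free
fermion field with Hamiltonian $H'$, and $d$ an independent one with constant
energy $1/\epsilon$. The operator
\[
a(t,f)=b^{\dagger}(t,Z^{1/2}f)+d^{\dagger}(t,(1-Z)^{1/2}f)
\]
is canonical. The contribution of $b$ to $R_{\epsilon}$ inverts $D$ exactly,
and that of $d$ tends to zero by the Riemann--Lebesgue lemma.

A time machine must thus use a time other than $t$, and the superfluid
supplies one. Quasiparticles of energy $E$ obey $(H-E)\psi=0$, an equation on
the plane of the film. Its characteristic form is
\begin{equation}
\gamma^{ij}p_ip_j=\det\left[({\bf v}+c\boldsymbol{\sigma})\cdot{\bf p}\right]
=({\bf v}\cdot{\bf p})^2-c^2p^2 .
\label{gam}
\end{equation}
In the ergoregion $v>c$ this is a Lorentzian metric in $1+1$ dimensions, the
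same for all $E$. Its future cone is spanned by the possible quasiparticle
velocities ${\bf v}+c{\bf n}$, $|{\bf n}|\leq1$, so that signals cross the
ergoregion only along its future-directed curves. The two matrices
$v^i+c\sigma_i$ have a positive definite combination there, and a change of
spinor basis makes both diagonal. The equation then becomes the Dirac equation
of $\gamma$, with a gauge potential and a position-dependent complex mass.
These cones are the Mach cones of steady supersonic flow [13]. Eskin [14] used
closed null curves of the form (\ref{gam}) to locate black and white holes.
Here we study $\gamma$ as a spacetime in its own right.

Let $\Psi$ be the stream function, $\nabla\Psi=(-v_y,v_x)$. Evaluating
(\ref{gam}) on $d\Phi$ and $d\Psi$ and inverting, we obtain
\begin{equation}
d\tau^2=\frac{1}{v^2}\left(\frac{d\Phi^2}{v^2-c^2}-\frac{d\Psi^2}{c^2}\right).
\label{tau}
\end{equation}
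The local time of this spacetime is the phase of the condensate, which is
multivalued around a vortex. For a closed curve in any flow, define
\[
2\pi B=\oint d\Phi=\frac{\pi N}{m},\qquad 2\pi A=\oint d\Psi,\qquad
v_*=c\sqrt{1+\frac{B^2}{A^2}} ,
\]
with $v_*=\infty$ if $A=0$. This agrees with the notation of (\ref{flow}).
On an annulus with these periods, the function $\rho=A\Phi-B\Psi$ is
single-valued.

{\it (II) Every future-directed CTC of $\gamma$ has $N\geq1$ and contains a
point where $v<v_*$. Conversely, let an annulus with $A,B>0$ (taken
counterclockwise) be bounded by two level curves of $\rho$, $S$ inside and $C$
outside. Suppose that $v>c$ throughout, $v>v_*$ on $S$, and $v<v_*$ on $C$.
Then $S$ is spacelike and acausal, $C$ is a CTC in its future, and $S$ has a
non-empty compact Cauchy horizon lying between them.}

Indeed, by (\ref{tau}) a future-directed timelike curve has $d\Phi>0$ and
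$|d\Psi|<c\,d\Phi/\sqrt{v^2-c^2}$. If it is closed, the first inequality gives
$N\geq1$. If also $v\geq v_*$ all along it, the second gives
$|d\Psi|<|A|\,d\Phi/B$, which integrates to the contradiction $|A|<|A|$.

For the converse we use
\begin{equation}
\gamma^{ij}\partial_i\rho\,\partial_j\rho=A^2v^2(v^2-v_*^2),\qquad
{\bf v}\cdot\nabla\rho=Av^2>0 .
\label{rho}
\end{equation}
These show that $C$ is timelike and $S$ is spacelike. They also show that
future-directed causal curves cross $S$ only outwards, and hence at most once,
and that every streamline leaving $S$ reaches $C$. Now the closure of the
domain of dependence $D^+(S)$ consists of the points from which every
past-inextendible timelike curve meets $S$. Its boundary is the union of $S$
and the Cauchy horizon [15]. A timelike curve running back to $S$ from a point
on or outside $C$ meets $C$, and can be diverted there to follow $C$ for ever.
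The closure of $D^+(S)$ therefore lies in the annulus and misses $C$, so it is
compact. It contains the points just outside $S$. A streamline from $S$ to $C$
must then leave it through the Cauchy horizon, which proves (II).

No symmetry was needed, and the hypotheses are strict inequalities which
survive small deformations of the flow. For the flow (\ref{flow}) everything
is explicit. One has $\rho=(A^2+B^2)\ln r$, and the speeds $v_*$ and $c$ are
reached at
\begin{equation}
r_h=\frac{A}{c},\qquad r_e=\frac{\sqrt{A^2+B^2}}{c},
\end{equation}
respectively. We take $A,B>0$ and $r_0<r_h$. By (\ref{rho}), $r$ is a time
function with compact level curves on $r_0<r<r_h$, so this region is globally
hyperbolic. Every circle with $r_h<r<r_e$ is a CTC. The circle $r=r_h$, which
is the white-hole horizon of (\ref{g}) [4], is thus the chronology horizon of
$\gamma$. Both the flow and $\gamma$ are analytic and non-degenerate on it. In
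the limiting case $A=0$, Eq.~(\ref{tau}) shows that CTCs fill the whole
ergoregion. For the vortex of [6] they lie at $r<r_c$ and need no anti-atoms.

The horizon has the blueshift found in Hawking's analysis [3]. Geodesics are
generated by $\frac12\gamma^{ij}p_ip_j$, with $\gamma^{rr}=A^2/r^2-c^2$ and
$\gamma^{r\phi}=AB/r^3$. At $r=r_h$ and $p_{\phi}=0$, Hamilton's equations read
\[
\dot r=0,\qquad \dot{\phi}=\frac{ABp_r}{r_h^3},\qquad
\dot p_r=\frac{A^2p_r^2}{r_h^3}.
\]
The horizon is a closed null geodesic, as in Misner space, and each lap
multiplies its momentum by $e^{2\pi A/B}$.

If general Weyl media are allowed, the geometry is unrestricted. Let $\gamma$
be any smooth time-oriented metric of signature $(+,-,-)$ on $\mathbb{R}^3$
which is Minkowskian outside a compact set. An example is the
$(2+1)$-dimensional time machine made of two warp drives in [8]. Choose a
future-directed unit timelike field $n$, constant outside a compact set. The
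matrix $h^{ij}=2n^in^j-\gamma^{ij}$ is positive definite, and
\[
\alpha^i=\sqrt2\,n^i+(h^{1/2})^{ia}\sigma_a
\quad\mbox{satisfies}\quad \det(\alpha^ip_i)=\gamma^{ij}p_ip_j .
\]
The type-II Weyl Hamiltonian $-\frac{i}{2}\{\alpha^i,\partial_i\}$ is symmetric
and has smooth bounded coefficients, so it is essentially self-adjoint [16].
Every such time machine is therefore the fixed-energy geometry of a regular
medium with unitary dynamics, although we do not claim that $^{3}$He can
supply all of these media.

We return to the flow (\ref{flow}) and ask what happens to the field. In the
presence of CTCs, initial data may have no consistent continuation, or they
may have many [17]. Here the laboratory gives a prescription. One injects
quasiparticles at $r_0$ with time dependence $e^{-i\omega t}$, where
$\omega=E+i\eta$ and $\eta>0$, takes the square-integrable response, and lets
the switching rate $\eta$ tend to zero.

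Write $\psi=r^{-1/2}e^{i(j-\sigma_3/2)\phi}\chi(r)$, where $2j$ is an integer
whose parity is fixed by $N$. Let $\chi_{\pm}$ be the components of $\chi$
along the eigenvectors $(1,\pm1)/\sqrt2$ of $\sigma_1$. Then
$(H-\omega)\psi=0$ becomes
\begin{equation}
s_{\pm}\chi_{\pm}'+\tfrac12s_{\pm}'\chi_{\pm}
=i\left(\omega-\frac{jB}{r^2}\right)\chi_{\pm}-iq_{\pm}\chi_{\mp},
\label{rad}
\end{equation}
where
\[
s_{\pm}=\frac{A}{r}\pm c,\qquad q_{\pm}=M-\frac{B}{2r^2}\pm\frac{icj}{r}.
\]
Since $q_-=q_+^*$, the radial flux $J=s_+|\chi_+|^2+s_-|\chi_-|^2$ is constant
on each side of $r_h$ when $\omega$ is real. Both speeds $s_{\pm}$ are positive
at $r_0$. The injected amplitude $\chi(r_0)$ is therefore freely prescribed,
and it is also the Cauchy datum for the spacetime $\gamma$. We treat energies
below the gap of the transverse mode, which include the Fermi level whenever
$M\neq0$.

{\it (III) Let $|E|<|M|$. For every $j$ and every $\chi(r_0)$,
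Eq.~(\ref{rad}) with $\omega=E$ has exactly one locally integrable weak
solution on $r\geq r_0$ that is bounded at infinity. Away from $r_h$, it is the
locally uniform limit of the laboratory response as $\eta\to0$. At the horizon,}
\begin{equation}
|\chi|^2\sim\frac{C_{\rm in,out}}{\kappa|r-r_h|},\qquad
C_{\rm in}+C_{\rm out}=J(r_0),
\label{sum}
\end{equation}
{\it where $\kappa=c/r_h$, and $C_{\rm in}$ and $C_{\rm out}$ denote the limits
of $\kappa|r-r_h||\chi|^2$ from inside and outside.}

To prove this, put $\xi=r-r_h$, so that $s_-=-c\xi/r$, and define
\[
\nu=\frac{\omega-jB/r_h^2}{\kappa},\qquad
y_+=s_+^{1/2}\chi_+,\qquad y_-=|s_-|^{1/2}|\xi|^{i\nu}\chi_- .
\]
For $\xi\neq0$, Eq.~(\ref{rad}) is equivalent to
\begin{align*}
y_+'&=i\,\frac{\omega-jB/r^2}{s_+}\,y_+
-\frac{iq_+|\xi|^{-i\nu}}{|s_+s_-|^{1/2}}\,y_- ,\\
y_-'&=i\left[\frac{\omega-jB/r^2}{s_-}+\frac{\nu}{\xi}\right]y_-
+\frac{iq_-\,{\rm sgn}(\xi)\,|\xi|^{i\nu}}{|s_+s_-|^{1/2}}\,y_+ .
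\end{align*}
The pole in the square bracket cancels. For $0\leq\eta\leq\kappa/4$ all the
coefficients are uniformly $O(|\xi|^{-3/4})$, which is integrable. By Picard
iteration, $y$ has limits at $r_h$ from both sides. On each side the solutions
correspond one-to-one to their limits, and the correspondence is continuous in
$\omega$. It follows that $\chi_+$ is bounded and
$\chi_-=O(|\xi|^{-1/2+\eta/\kappa})$. Thus $\chi$ is integrable near $r_h$, and
square-integrable there if $\eta>0$.

The left side of (\ref{rad}) equals
$(s_{\pm}\chi_{\pm})'-\frac12s_{\pm}'\chi_{\pm}$, and $s_-\chi_-\to0$ at $r_h$.
An inner and an outer solution therefore join to a weak solution if and only
if $y_+$ is continuous. The inner solution is fixed by $\chi(r_0)$.

As $r\to\infty$, Eq.~(\ref{rad}) tends to a constant system with exponents
$\pm\sqrt{M^2-\omega^2}/c$, whose real parts are nonzero for $\omega$ near $E$.
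Such an exponential dichotomy persists under small perturbations of the
coefficients, and depends continuously on them [18]. There is thus a
one-dimensional space of exponentially decaying outer solutions, continuous in
$\omega$, and all other outer solutions grow exponentially.

For $\omega=E$ we have
\begin{equation}
J=|y_+|^2-{\rm sgn}(\xi)\,|y_-|^2 .
\label{J}
\end{equation}
A decaying outer solution has $J=0$, so that $|y_+|=|y_-|$ at $r_h+0$. If the
solution is nonzero, these two limits cannot both vanish, and hence
$y_+(r_h+0)\neq0$. By continuity the same holds for small $\eta>0$. Exactly one
decaying solution therefore matches the inner value of $y_+$, and it depends
continuously on $\eta\geq0$. This gives existence, uniqueness and convergence.
Finally, $|s_-|\sim\kappa|\xi|$, so
\[
C_{\rm in}=|y_-(r_h-0)|^2,\qquad C_{\rm out}=|y_-(r_h+0)|^2=|y_+(r_h)|^2 .
\]
By (\ref{J}) their sum is the inner flux $J(r_0)$, which completes the proof.

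Thus the CTCs place no constraint on the data of any harmonic. The ambiguity
of the continuation is removed by decay in the liquid outside the ergoregion.
On the other hand, $J(r_0)>0$ for all nonzero data, so no nonzero solution is
regular at the horizon. The flux $C_{\rm in}$ spirals onto the horizon from the
past, while the rest crosses it, travels through the region of CTCs and returns
to it from the other side. In laboratory terms this is the accumulation known
for white holes and wave attractors [19]. In terms of $\gamma$ it is the
classical instability of the chronology horizon, with its strength fixed by
(\ref{sum}).

We close with some remarks on experiment and on the limits of these results.
Eq.~(\ref{H}) omits a term $\sigma_3p^2/2m$, and holds on scales large compared
with $r_c$, which is about $0.35\,\mu$m for $c\approx3$ cm/s. The CTCs of a
single-quantum vortex are therefore only formal, and one needs $N\gg1$. For
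$N=10^3$ and $A=B$ one has $r_h\approx0.35$ mm and $r_e\approx0.5$ mm, and the
speed at the orifice has to exceed $\sqrt2\,c$. A larger ratio $A/B$ brings
this threshold as close to $c$ as desired. The signature of the horizon would
be a ring of injected quasiparticles with the profile (\ref{sum}), rounded
where the blueshift takes their momenta to the order of $mc$.

As in [2,5,6], we have treated the flow as prescribed in (II) and (III). A flow
faster than $c$ breaks pairs, and we have not shown how long it can be
maintained. Nor would such an experiment send anything into the observer's
past. A CTC of $\gamma$ is the track of a helix in laboratory spacetime, and by
(I) no interaction can make that helix close.

\section*{References}
\begin{description}
\item[{[1]}] W.G. Unruh, Phys. Rev. Lett. 46 (1981) 1351; G.E. Volovik,
{\it The Universe in a Helium Droplet} (Clarendon Press, Oxford, 2003).
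\item[{[2]}] T.A. Jacobson and G.E. Volovik, Phys. Rev. D58 (1998) 064021.
\item[{[3]}] S.W. Hawking, Phys. Rev. D46 (1992) 603.
\item[{[4]}] M. Visser, Class. Quantum Grav. 15 (1998) 1767, gr-qc/9712010.
\item[{[5]}] G.E. Volovik, JETP Lett. 69 (1999) 705.
\item[{[6]}] P.F. Gonz\'alez-D\'{\i}az and C.L. Sig\"uenza, {\it Closed
timelike curves in superfluid $^{3}$He}, arXiv preprint (1998).
\item[{[7]}] J. Nissinen and G.E. Volovik, {\it Type-III and IV interacting
Weyl points}, arXiv:1702.04624.
\item[{[8]}] C. Barcel\'o, J. Eguia S\'anchez, G. Garc\'{\i}a-Moreno and
G. Jannes, Eur. Phys. J. C82 (2022) 299, arXiv:2201.11072.
\item[{[9]}] G. Mart\'{\i}n-V\'azquez and C. Sab\'{\i}n, arXiv:1810.05124;
C. Sab\'{\i}n, arXiv:2207.14164.
\item[{[10]}] I.I. Smolyaninov and Y.-J. Hung, arXiv:1104.0561;
D.D. Solnyshkov and G. Malpuech, arXiv:2011.11114.
\item[{[11]}] D. Bermudez and U. Leonhardt, arXiv:2607.22056.
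\item[{[12]}] V.S. Vladimirov, {\it Generalized Functions in Mathematical
Physics} (Mir, Moscow, 1979).
\item[{[13]}] R. Courant and K.O. Friedrichs, {\it Supersonic Flow and Shock
Waves} (Interscience, New York, 1948).
\item[{[14]}] G. Eskin, Commun. Math. Phys. 297 (2010) 817.
\item[{[15]}] S.W. Hawking and G.F.R. Ellis, {\it The Large Scale Structure of
Space-Time} (Cambridge University Press, 1973), Sec. 6.5; R. Penrose,
{\it Techniques of Differential Topology in Relativity} (SIAM, 1972), Sec. 5.
\item[{[16]}] P.R. Chernoff, J. Funct. Anal. 12 (1973) 401.
\item[{[17]}] J.L. Friedman, {\it The Cauchy problem on spacetimes that are not
globally hyperbolic}, gr-qc/0401004; J.L. Friedman and M.S. Morris,
gr-qc/9411033, where limiting absorption is used for stationary wormholes.
\item[{[18]}] W.A. Coppel, {\it Dichotomies in Stability Theory}, Lecture Notes
in Mathematics 629 (Springer, Berlin, 1978).
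\item[{[19]}] D.M. Eardley, Phys. Rev. Lett. 33 (1974) 442; Y. Colin de
Verdi\`ere and L. Saint-Raymond, Commun. Pure Appl. Math. 73 (2020) 421.
\end{description}

\end{document}
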